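# Martingale solutions of the inhomogeneous Navier–Stokes equations with Lévy noise, vacuum and critically unbounded density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang and Wang constructed martingale solutions of the three-dimensional inhomogeneous Navier–Stokes equations with Lévy noise when $0<m\le\rho_0\le M$. We remove both bounds. The density may vanish on any set and may be any nonnegative function in $L^1\cap L^{3/2}$, or in a slightly larger class that is sharp for compactness of the kinetic energy. The domain is any open set, the viscosity may depend on the density, the coefficients need not be Lipschitz, and the large jumps obey no growth or moment condition. The solutions satisfy a pathwise strong energy inequality. Under additional hypotheses, the noise may also depend on the velocity inside the vacuum.

## 1. Previous results and what is new

On an open set $D\subset\mathbb R^d$, with $\mathbb Du$ the symmetric gradient, we study
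$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \operatorname{div}u=0,\qquad u|_{\partial D}=0,\\
d(\rho u)+\big[\operatorname{div}(\rho u\otimes u-2\nu(\rho)\mathbb Du)+\nabla p\big]dt
=\sqrt\rho\,\Big[f\,dt+g\,dW+\int_{Z_0}F\,\tilde\pi(dt,dz)+\int_{Z_1}G\,\pi(dt,dz)\Big].
\end{gathered}
$$

For Wiener noise, existence without vacuum is due to Yashima [Ya] and Cutland–Enright [CE]. Sango [Sa] allowed a bounded density with vacuum and non-Lipschitz coefficients. The recent work [LMZ] concerns regular positive densities and additive Wiener noise.

For Lévy noise, the best result I know is that of Chen, Wang and Wang [CWW]. They assume a smooth bounded domain in $\mathbb R^3$, constant viscosity, $0<m\le\rho_0\le M$, Lipschitz coefficients, and jump moments of every order. For constant density see [BKMR].

Without noise, vacuum and variable viscosity were treated by Simon [Si] and Lions [Li]. See [De, AMS] for further results, including unbounded densities. I make no priority claim for the deterministic case.

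Theorem 1 contains the theorem of [CWW]. To my knowledge, the following features are new for the stochastic inhomogeneous system.

1. **Unbounded densities**, up to the critical integrability. This is new even for additive Wiener noise.
2. **Vacuum together with jumps**, with no growth or moment condition on the large jumps.
3. **Compactness of the velocity itself**, rather than only of $\sqrt\rho\,u$, for the approximations in the presence of vacuum (Proposition 8).

We also obtain variable viscosity, arbitrary open sets and a pathwise energy inequality.

The proof in [CWW] uses a version of Skorokhod's theorem that keeps the Poisson measure fixed. Doubts about that version are recorded in [BKMR]. We use stable convergence instead.

## 2. The main theorem

Let $d\ge3$ and $T<\infty$, and let $D\subset\mathbb R^d$ be any nonempty open set. Functions are extended by zero outside $D$. Write $\mathbb L=L^2(D;\mathbb R^d)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(D;\mathbb R^d)$. Let $V\subset L^{2d/(d-2)}$ be its completion for $\|v\|_V=\|\nabla v\|_{L^2}$.

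**Data.** Let $w_0\in\mathbb L$, which represents $\sqrt{\rho_0}\,u_0$. Assume
$$
0\le\rho_0\in L^1(D),\qquad \lim_{\lambda\to\infty}\lambda^{d/2}\,|\{\rho_0>\lambda\}|=0.\tag{D}
$$
This holds for every nonnegative $\rho_0\in L^1\cap L^{d/2}$.

Let $\mathcal R$ be the closed subset of $L^1(D)$ consisting of the nonnegative functions with the same distribution function as $\rho_0$. For $\rho\in\mathcal R$, let $H_\rho$ be the closure of $\sqrt\rho\,\mathcal V$ in $\mathbb L$.

The viscosity $\nu:[0,\infty)\to[\nu_*,\infty)$ is continuous, with $\nu_*>0$ and $\int_{\{\rho_0>1\}}\nu(\rho_0)<\infty$. Put
$$
a_\rho(u,v)=2\int\nu(\rho)\,\mathbb Du:\mathbb Dv,\qquad
B_\rho(u,\varphi)=\int\rho\,u\otimes u:\nabla\varphi-a_\rho(u,\varphi).
$$
Then $a_\rho(v,v)\ge\nu_*\|v\|_V^2$.

**Noise.** On a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$, let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$. Let $\pi$ be an independent Poisson point process on $(0,T]\times Z$ with σ-finite intensity $dt\,\mu(dz)$, where $Z$ is a separable metric space. The pair is adapted, and its increments after time $t$ are independent of $\mathcal F_t$. We write $\tilde\pi=\pi-dt\,\mu$ and $Z=Z_0\sqcup Z_1$, with $\mu(Z_1)<\infty$.

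**Coefficients.** The map
$$
c=(f,g,F,G):[0,T]\times\mathcal R\times V\to\mathbb L\times \mathrm{HS}(U,\mathbb L)\times L^2(Z_0;\mathbb L)\times L^0(Z_1;\mathbb L)
$$
is Borel, where $L^0$ carries convergence in measure. We extend $F$ and $G$ by zero to $Z$ and put $\Sigma=\|g\|_{\rm HS}^2+\int\|F\|^2d\mu$. We assume:

**(H1)** If $\rho_k\to\rho$ in $\mathcal R$ and $v_k\rightharpoonup v$ in $V$, then $c(t,\rho_k,v_k)\to c(t,\rho,v)$.

**(H2)** $\|f\|\le C(1+\|v\|_V)$, and for every $\eta>0$ there is $C_\eta$ such that
$$\Sigma\le\eta\|v\|_V^2+C_\eta(1+\|\sqrt\rho\,v\|^2).$$

**(H3)** One of the following holds.

- **(a)** $c(t,\rho,v)=c(t,\rho,v')$ whenever $\rho v=\rho v'$.
- **(b)** $d=3$, $\rho_0\in L^6$, $\nu$ is constant, and $g(t,\rho,v)$ and $F(t,\rho,v)$ take values in $H_\rho$.

For a predictable quadruple $\Psi$, write
$$
I_t(\Psi)=\int_0^t\Psi^1ds+\int_0^t\Psi^2dW+\int_0^t\!\!\int_{Z_0}\Psi^3\,d\tilde\pi+\int_0^t\!\!\int_Z\Psi^4\,d\pi .
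$$
For $y\in\mathbb L$, put
$$
\langle y,c\rangle=(\langle y,f\rangle,\ g^*y,\ \langle y,F\rangle,\ \langle y,G\rangle),\qquad
[c]=(\|g\|_{\rm HS}^2,\ 0,\ 0,\ \|F\|^2+\|G\|^2).
$$

**Theorem 1.** *Assume (D) and (H1)–(H3). On an extension of the stochastic basis on which $W$ and $\pi$ retain the above properties, there exist*

- *an adapted process $\rho\in C([0,T];\mathcal R)$,*
- *a predictable process $u\in L^2(0,T;V)$,*
- *a progressively measurable process $w$, with $w(t)\in H_{\rho(t)}$, $\sup_t\|w(t)\|<\infty$ and $w=\sqrt\rho\,u$ for a.e. $t$,*

*with the following properties, where $c=c(s,\rho(s),u(s))$.*

*(i) Almost surely, for all $t$, all $\psi\in C_c^\infty(\mathbb R^d)$, and $\beta$ either the identity or bounded and continuous,*
$$\int\beta(\rho(t))\psi=\int\beta(\rho_0)\psi+\int_0^t\!\!\int\beta(\rho)\,u\cdot\nabla\psi .$$

*(ii) For each $\varphi\in\mathcal V$, almost surely, for all $t$,*
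$$\langle w(t),\sqrt{\rho(t)}\,\varphi\rangle=\langle w_0,\sqrt{\rho_0}\,\varphi\rangle+\int_0^tB_\rho(u,\varphi)\,ds+I_t(\langle\sqrt\rho\,\varphi,c\rangle).$$

*(iii) Almost surely, the process*
$$N(t)=\|w(t)\|^2+2\int_0^ta_\rho(u,u)\,ds-I_t\big(2\langle\sqrt\rho\,u,c\rangle+[c]\big)$$
*satisfies $N(t)\le\|w_0\|^2$ for all $t$, and $N(t)\le N(s)$ for a.e. $s$ and all $t\ge s$.*

*(iv) Suppose also that, for some $p\ge4$ and for $q\in\{2,p\}$,*
$$\|f\|^q+\|g\|_{\rm HS}^q+\int_Z(\|F\|^q+\|G\|^q)\,d\mu\le C(1+\|\sqrt\rho\,v\|^q).\tag{1}$$
*Then $\mathbb E\sup_t\|w(t)\|^p+\mathbb E\big(\int_0^Ta_\rho(u,u)\,dt\big)^{p/2}<\infty$.*

### Consequences and scope

**Local forces.** Consider forces $\rho f_0(t,x,\rho,u),\dots,\rho G_0(t,x,\rho,u,z)$. Suppose they are measurable and continuous in $(\rho,u)$, with $g_0$ and $F_0$ regarded as $U^d$-valued and $L^2(Z_0)^d$-valued. Suppose also that
$$|f_0|^2+|g_0|^2+\int|F_0|^2d\mu\le C(1+|u|^2),\qquad |G_0|\le\Gamma(z)(1+|u|)$$
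for some finite function $\Gamma$. Then (H2) and (H3a) are immediate, and (H1) follows from Lemma 3 and Vitali's theorem. So Theorem 1 applies to every density satisfying (D). This includes multiplicative $\alpha$-stable noise for all $\alpha\in(0,2)$.

**Corollary 2.** *Let $D\subset\mathbb R^3$ be bounded, let $\nu$ be constant, and let $0\le\rho_0\le M$. Let $H$ be the closure of $\mathcal V$ in $\mathbb L$. As in [CWW], take the forces $\rho f_0(t,u)$, $\rho g_0(t,u)$, $\rho F_0(u,z)$, $\rho G_0(u,z)$. Assume only that they are measurable and continuous in $u\in H$, and that*
$$\|f_0\|^2+\Sigma_0\le C(1+\|u\|^2),\qquad\text{where }\ \Sigma_0=\|g_0\|_{\rm HS}^2+\textstyle\int\|F_0\|^2d\mu .$$
*Then Theorem 1 applies in each of these cases:*

1. *$\rho_0>0$ a.e., with no uniform lower bound.*
2. *$\rho_0$ vanishes on an arbitrary set, $g_0$ and $F_0$ are $H$-valued, and $\Sigma_0\le\eta\|u\|^2+C_\eta$ for every $\eta>0$.*

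*Proof.* Take $c=\sqrt\rho\,(f_0,g_0,F_0,G_0)$. Rellich's theorem and dominated convergence give (H1). In case 1, (H3a) is trivial, and (H2) follows from
$$\|v\|^2\le\varepsilon^{-1}\|\sqrt\rho\,v\|^2+C\,|\{x\in D:\rho_0\le\varepsilon\}|^{2/3}\|v\|_V^2 .$$
In case 2, (H2) follows from Poincaré's inequality, and (H3b) holds. ∎

Under the hypotheses of [CWW], case 1 applies and (1) holds for every $p$. Moreover $H_\rho=\sqrt\rho\,H$, so $w/\sqrt\rho$ is an $H$-valued version of $u$ defined at all times. This recovers their theorem.

**Sharpness of (D).** Let $D$ be a ball centred at $0$, and suppose the limit condition in (D) fails. Let $\rho$ be the symmetric decreasing rearrangement of $\rho_0$. There are $\varepsilon>0$ and $\lambda_k\to\infty$ such that $\rho>\lambda_k$ on the ball of radius $r_k=\varepsilon\lambda_k^{-1/2}$.

Take a nonzero solenoidal test field $\varphi$ in the unit ball, and put $v_k=r_k^{1-d/2}\varphi(\cdot/r_k)$. Then $v_k\rightharpoonup0$ in $V$, but $\int\rho|v_k|^2\ge\varepsilon^2\|\varphi\|_{L^2}^2$. With Lemma 3, this shows that (D) is exactly the condition under which $V\to L^2(\rho\,dx)$ is compact for all $\rho\in\mathcal R$.

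I do not claim non-existence when (D) fails. The theorem also does not cover a vacuum of positive measure combined with $g$ or $F$ growing linearly in the unweighted norm $\|u\|$.

## 3. Deterministic compactness

Choose an orthonormal basis $(\varphi_j)\subset\mathcal V$ of $V$ whose span approximates each $\varphi\in\mathcal V$ in $C^1$, with supports in a fixed compact set. Let $\Pi_m$ be the orthogonal projection onto $V_m=\operatorname{span}(\varphi_1,\dots,\varphi_m)$.

**Lemma 3.** *The operators $T_\rho:V\to\mathbb L$, $v\mapsto\sqrt\rho\,v$, are compact and uniformly bounded for $\rho\in\mathcal R$. The map $\rho\mapsto T_\rho$ is uniformly continuous in operator norm. For compact $\mathcal K\subset\mathcal R$ there are $\eta_m\to0$ such that*
$$
|\langle y,\sqrt\rho\,v\rangle|\le\|v\|_V\Big(\eta_m\|y\|+\sum_{j\le m}|\langle y,\sqrt\rho\,\varphi_j\rangle|\Big)\qquad(\rho\in\mathcal K,\ y\in\mathbb L,\ v\in V).\tag{2}
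$$

*Proof.* By (D), $\omega(L)=\sup_{\lambda\ge L}\lambda|\{\rho_0>\lambda\}|^{2/d}$ tends to $0$. The symmetric decreasing rearrangement of $\rho1_{\{\rho>L\}}$ is at most $C\omega(L)|x|^{-2}$. The Hardy–Littlewood, Hardy and Pólya–Szegő inequalities give
$$\|(T_\rho-T_{\rho\wedge L})v\|^2\le\int_{\{\rho>L\}}\rho|v|^2\le C\omega(L)\|v\|_V^2 .$$
For any nonnegative $\rho,\rho'\in L^1$, Sobolev's inequality gives
$$\|T_{\rho\wedge L}-T_{\rho'\wedge L}\|^2\le C\|\rho\wedge L-\rho'\wedge L\|_{L^{d/2}}\le C_L\|\rho-\rho'\|_{L^1}^{2/d}.$$
These estimates prove boundedness and uniform continuity. They also approximate $T_\rho$ by operators with bounded weights of bounded support, which are compact by Rellich's theorem.

Hence $\eta_m=\sup_{\rho\in\mathcal K}\|T_\rho(1-\Pi_m)\|\to0$. Writing $v=\Pi_mv+(1-\Pi_m)v$ gives (2). ∎

We use the following theorem of DiPerna and Lions [DL, §II]. Let $u\in L^1(0,T;W^{1,1}_{\rm loc}(\mathbb R^d))$ be divergence-free and belong to $L^1_tL^1_x+L^1_tL^\infty_x$. Then every weak solution $\theta\in L^\infty(0,T;L^1\cap L^\infty)$ of $\partial_t\theta+\operatorname{div}(\theta u)=0$ lies in $C([0,T];L^2)$ and preserves the $L^2$ norm of its datum. This applies to every $u\in L^2(0,T;V)$. The next argument follows [Li, Ch. 2].

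**Lemma 4.** *Consider the paths $t\mapsto\rho_0\circ Y_t^{-1}$, where $Y$ is the flow of a piecewise continuous field $u:[0,T]\to V_n$, $n$ is arbitrary, and $\nu_*\int_0^T\|u\|_V^2\le R$. They lie in a compact set $\mathcal P_R\subset C([0,T];\mathcal R)$. In particular, their values lie in a compact set $\mathcal K_R\subset\mathcal R$.*

*Proof.* The flows preserve Lebesgue measure and $D$. By approximation in $L^1$, it suffices to prove relative compactness in $C([0,T];L^1)$ with $\rho_0$ replaced by $\theta_0\in C_c^\infty$.

Take a sequence of fields $u_k$, with transported functions $\theta_k$. Along a subsequence, $u_k\rightharpoonup u$ in $L^2(0,T;V)$. By the equation and Arzelà–Ascoli, we may also assume $\theta_k\to\theta$ in $C([0,T];L^2_{\rm weak})$, and hence in $C([0,T];H^{-1}_{\rm loc})$. Thus $\theta_ku_k\to\theta u$ in distributions, and the quoted theorem applies to $\theta$.

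If $t_k\to t$, then $\theta_k(t_k)\rightharpoonup\theta(t)$ with equal norms. So $\theta_k\to\theta$ in $C([0,T];L^2)$. The supports of the $\theta_k(t)$ have a fixed finite measure, so the sequence is Cauchy in $C([0,T];L^1)$. ∎

**Lemma 5.** *Let $\rho_k\to\rho$ in $C([0,T];\mathcal R)$ and $u_k\rightharpoonup u$ in $L^2(0,T;V)$, with $\int_0^Ta_{\rho_k}(u_k,u_k)$ bounded.*

1. *$\sqrt{\nu(\rho_k)}\,\mathbb Du_k\rightharpoonup\sqrt{\nu(\rho)}\,\mathbb Du$ in $L^2_{t,x}$. Consequently $\int_s^ta_{\rho_k}(u_k,\varphi)\to\int_s^ta_\rho(u,\varphi)$ for $\varphi\in\mathcal V$, and the dissipation on each interval is lower semicontinuous.*
2. *If $(\int\rho_ku_k\cdot\varphi_j)_k$ is relatively compact in $L^2(0,T)$ for every $j$, then $\sqrt{\rho_k}\,u_k\to\sqrt\rho\,u$ in $L^2(0,T;\mathbb L)$.*

*Proof.* By equimeasurability and Vitali's theorem, $\rho\mapsto\sqrt{\nu(\rho)}$ is continuous from $\mathcal R$ to $L^2_{\rm loc}$. This gives part 1.

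For part 2, Lemma 3 gives $(T_{\rho_k}-T_\rho)u_k\to0$ in $L^2(0,T;\mathbb L)$. Put $v_k=u_k-u$. The functions $\int\rho v_k\cdot\varphi_j$ are then relatively compact and weakly null in $L^2(0,T)$, so they tend to $0$. Apply (2) with $y=\sqrt\rho\,v_k$ and integrate in time. This yields $\limsup_k\int_0^T\|\sqrt\rho\,v_k\|^2\le C\eta_m$ for every $m$. ∎

**The path space.** Let $V_-$ be the completion of $V$ for $\|v\|_-^2=\sum2^{-j}(v,\varphi_j)_V^2$. The embedding $V\subset V_-$ is compact. Let $\mathcal X$ consist of the triples
$$x=(\rho,u,R)\in C([0,T];\mathcal R)\times L^2(0,T;V)\times[0,\infty)$$
with $\operatorname{ess\,sup}_t\|\sqrt\rho\,u\|^2\le R$ and $\int_0^Ta_\rho(u,u)\le R$. Give it the metric
$$
\sup_t\|\rho-\rho'\|_{L^1}+\sup_t\Big\|\int_0^t(u-u')\Big\|_-+\|\sqrt\rho\,u-\sqrt{\rho'}u'\|_{L^2(0,T;\mathbb L)}+|R-R'| .
$$
Under (H3b), add the term $\int_0^T\|u-u'\|_-\,dt$.

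Along a Cauchy sequence, the velocities converge weakly in $L^2(0,T;V)$. Lemmas 3 and 5 therefore show that $\mathcal X$ is complete. It is also separable.

**Lemma 6.** *The map $x\mapsto c(\cdot,\rho,u)$ is continuous from $\mathcal X$ to*
$$\mathcal C=L^1(0,T;\mathbb L)\times L^2(0,T;\mathrm{HS})\times L^2((0,T)\times Z_0;\mathbb L)\times L^0((0,T)\times Z_1;\mathbb L).$$

*Proof.* Let $x_k\to x$. Pass to a subsequence such that, for a.e. $t$, $\sqrt{\rho_k}u_k(t)\to\sqrt\rho\,u(t)$ in $\mathbb L$. Under (H3b), also require $u_k(t)\to u(t)$ in $V_-$.

For such $t$, let $v$ be the weak limit in $V$ of a subsequence of $u_k(t)$. Lemma 3 gives $\sqrt{\rho(t)}\,v=\sqrt{\rho(t)}\,u(t)$, and under (H3b) we have $v=u(t)$. In either case $c(t,\rho(t),v)=c(t,\rho(t),u(t))$.

By (H1), the coefficients at time $t$ therefore converge along every subsequence on which $\|u_k(t)\|_V$ is bounded. Since $|\{t:\|u_k\|_V>A\}|\le C/A^2$, they converge in measure in $t$.

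By (H2), $\|f\|$ is bounded in $L^2(0,T)$, and for measurable $J\subset[0,T]$,
$$\int_J\Sigma\,dt\le\eta R/\nu_*+C_\eta(1+R)|J|.\tag{3}$$
Vitali's theorem finishes the proof. ∎

## 4. The approximations

We alternate a deterministic Galerkin flow with random kicks, in the spirit of the splitting method [BGR]. The density is never regularised.

### The kick operator

Put $(u,v)_{\rho,n}=\int\rho\,u\cdot v+\frac1n(u,v)_V$, with norm $|\cdot|_{\rho,n}$. For $y\in\mathbb L$, let
$$q_n(\rho,y)=\min_{v\in V_n}\Big\{\|y-\sqrt\rho\,v\|^2+\tfrac1n\|v\|_V^2\Big\}.$$
This is a nonnegative quadratic form in $y$. The minimiser $K_ny=K_n(\rho)y$ is determined by $(K_ny,\varphi)_{\rho,n}=\langle y,\sqrt\rho\,\varphi\rangle$ for $\varphi\in V_n$. For $m\le n$,
$$
|K_ny|_{\rho,n}\le\|y\|,\qquad\|K_my\|_V\le\sqrt m\,\|y\|,\qquad |K_ny-K_my|_{\rho,n}^2\le q_m(\rho,y)\le\|y\|^2.\tag{4}
$$
For the third estimate, note that the functional at level $n$ takes the value $q_n+|K_my-K_ny|^2_{\rho,n}$ at $K_my$, and that this value is at most $q_m$.

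Using $K_m(\rho)y$ as a competitor for $\rho'$, and using the density of $\bigcup V_m$ in $V$, we also get
$$
|q_m(\rho,y)-q_m(\rho',y)|\le2\sqrt m\,\|T_\rho-T_{\rho'}\|\,\|y\|^2,\qquad q_m(\rho,y)\downarrow\operatorname{dist}(y,H_\rho)^2.\tag{5}
$$

### The deterministic flow

For $u(t)\in V_n$, consider
$$
\dot Y=u\circ Y,\qquad\rho=\rho_0\circ Y^{-1},\qquad
(\dot u,\varphi)_{\rho,n}+\int\rho\,(u\cdot\nabla u)\cdot\varphi+a_\rho(u,\varphi)=0\quad(\varphi\in V_n).\tag{6}
$$
Here $Y$ starts from a measure-preserving diffeomorphism equal to the identity outside $Q=\bigcup_{j\le n}\operatorname{supp}\varphi_j$.

The integrals in (6) have the form $\int_Q\rho_0\,\psi(Y)$ or $\int_Q\nu(\rho_0)\psi(Y)$ with $\psi\in C_c^\infty$. These are Lipschitz functions of $Y\in C(Q;\mathbb R^d)$, and the mass matrix is at least $1/n$. So (6) is an ODE in $C(Q;\mathbb R^d)\times V_n$ that is Lipschitz on bounded sets.

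Differentiating in Lagrangian variables gives, for fixed $\varphi,v\in V_n$,
$$
\frac d{dt}(u,\varphi)_{\rho,n}=B_\rho(u,\varphi),\qquad
\frac12\frac d{dt}|u-v|_{\rho,n}^2=-a_\rho(u,u-v)-\int\rho\,(u\cdot\nabla v)\cdot(u-v).\tag{7}
$$
Taking $v=0$ shows that the solution is global. It depends continuously on its initial value.

### The scheme

Let $h=T/n$ and $t_k=kh$. Write $\lfloor t\rfloor$ and $\lceil t\rceil$ for rounding down and up to this grid.

Start from $Y=\mathrm{id}$ and $u_n(0)=K_n(\rho_0)w_0$. Follow (6) on $[t_k,t_{k+1})$. At $t_{k+1}$, keep $Y$ continuous and set
$$u_n(t_{k+1})=u_n(t_{k+1}-)+K_n(\rho_n(t_{k+1}))\,\xi_k,$$
where
$$\xi_k=I_{t_{k+1}}(c_n)-I_{t_k}(c_n),\qquad c_n(s)=c(s,\rho_n(s),u_n(s-)).$$
For $s\in(t_k,t_{k+1}]$, the variables $\rho_n(s)$, $u_n(s-)$ and $c_n(s)$ are $\mathcal F_{t_k}$-measurable.

Split $\xi_k=\xi_k^f+\xi_k^M+\xi_k^G$ into its drift, martingale and large-jump parts. Write $w_n=\sqrt{\rho_n}\,u_n$, $\hat w_k=w_n(t_{k+1}-)$ and $\mathbb E_k=\mathbb E(\cdot\mid\mathcal F_{t_k})$. Put
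$$
E(t)=|u_n(t)|^2_{\rho_n(t),n},\qquad\Delta_k=\int_{t_k}^{t_{k+1}}a_{\rho_n}(u_n,u_n),\qquad e_k=1+E(t_k)+\sum_{i<k}\Delta_i,\qquad R_n=\max_{k\le n}e_k .
$$
By (4) and (7), $E(0)\le\|w_0\|^2$ and
$$
E(t_{k+1}-)=E(t_k)-2\Delta_k,\qquad E(t_{k+1})\le E(t_{k+1}-)+\chi_k,\qquad\chi_k:=2\langle\hat w_k,\xi_k\rangle+\|\xi_k\|^2.\tag{8}
$$
Thus $X_n=(\rho_n,u_n,R_n)$ is a random element of $\mathcal X$.

The symbols $O_P$ and $o_P$ refer to boundedness and convergence to zero in probability. We often use Lenglart's inequality for Hilbert-valued locally square-integrable martingales starting at zero:
$$P\big(\sup_t\|M_t\|^2>A\big)\le A'/A+P(\langle M\rangle_T>A').$$
The same bound holds for an increasing process and its compensator.

**Proposition 7.** *Let $\Lambda_t=\int_0^t\int_{Z_1}\|G_n\|\,d\pi$. Then $R_n+\Lambda_T=O_P(1)$. Under (1), $\sup_n\mathbb ER_n^{p/2}<\infty$.*

*Proof.* **Step 1: the estimate without large jumps.** Let $\hat e_{k+1}$ be the value of $e_{k+1}$ obtained by omitting $\xi_k^G$ from the last kick. By (H2),
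$$\|\xi_k^f\|^2\le Ch(h+\Delta_k),\qquad\mathbb E_k\|\xi_k^M\|^2\le\tfrac14\Delta_k+Che_k .$$
Since $\Delta_k\le e_k$, (8) and Young's inequality give
$$
\mathbb E_k\hat e_{k+1}\le e_k-\Delta_k+2\sqrt{e_k}\,\|\xi_k^f\|+\|\xi_k^f\|^2+\mathbb E_k\|\xi_k^M\|^2\le(1+Ch)e_k.\tag{9}
$$
By (4),
$$\sqrt{e_{k+1}}\le\sqrt{\hat e_{k+1}}+\|\xi_k^G\|.\tag{10}$$

**Step 2: the size of the large jumps.** Fix $R$, and let $\sigma=\min\{k:e_k>R\}\wedge n$. The dissipation on $[0,t_\sigma]$ is at most $R$: if $\sigma\ge1$, it is at most $e_{\sigma-1}$. So $\rho_n\in\mathcal K_R$ on that interval.

Let $\mathcal B_A$ be the closed ball of radius $A$ in $V$, with its compact metrisable weak topology. Then
$$
\mathbb E\Big[1\wedge\frac{\Lambda_{t_\sigma}}L\Big]\le\frac{\mu(Z_1)R}{\nu_*A^2}+\int_0^T\sup_{\mathcal K_R\times\mathcal B_A}\int_{Z_1}1\wedge\frac{\|G(t,\rho,v)\|}L\,d\mu\,dt .
$$
The last term tends to $0$ as $L\to\infty$, by (H1), Dini's theorem and dominated convergence. Hence $\Lambda_{t_\sigma}=O_P(1)$ for each $R$.

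**Step 3: induction over the large jumps.** Put $\kappa_0=0$. Let $\kappa_j$ be the $j$-th index $k$ for which $\pi((t_{k-1},t_k]\times Z_1)>0$, or $n$ if there is no such index. Suppose $\max_{k\le\kappa_j}e_k=O_P(1)$.

Consider the process that starts from $e_{\kappa_j}$ at index $\kappa_j$, equals $\hat e_k$ for $\kappa_j<k\le\kappa_{j+1}$, and is constant afterwards. We have $e_k=\hat e_k$ for $\kappa_j<k<\kappa_{j+1}$. So by (9), this process times $(1+Ch)^{-k}$ is a nonnegative supermartingale, conditionally on $\mathcal F_{t_{\kappa_j}}$. Its maximum is therefore $O_P(1)$.

It follows that $\sigma\ge\kappa_{j+1}$ with probability close to $1$, uniformly in $n$, when $R$ is large. Step 2 and (10) now give $\max_{k\le\kappa_{j+1}}e_k=O_P(1)$.

Finally, $\kappa_j=n$ once $j>\pi((0,T]\times Z_1)$. Hence $R_n=O_P(1)$, and Step 2 gives $\Lambda_T=O_P(1)$.

**Step 4: moments.** Assume (1) and put $r=p/2$. The Burkholder and Kunita inequalities give $\mathbb E_k\|\xi_k\|^q\le Che_k^{q/2}$ for $2\le q\le p$. Also $\|\mathbb E_k\xi_k\|\le Ch\sqrt{e_k}$. Hence
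$$|\mathbb E_k\chi_k|\le Che_k,\qquad\mathbb E_k|\chi_k|^q\le Che_k^q\quad(q=2,r).$$
Since $e_k\le e_0+\sum_{i<k}\chi_i$, the Burkholder–Rosenthal inequality yields
$$\mathbb E\max_{k\le l}e_k^r\le C+Ch\sum_{k<l}\mathbb Ee_k^r .$$
The discrete Gronwall lemma concludes the proof. ∎

## 5. Compactness of the velocity in the vacuum

Where $\rho=0$, the equation contains no time derivative of $u$. We obtain time regularity from the dissipation instead. We compare $u_n$ with its value at a random time, corrected by a smoothed noise increment. The argument uses a relative energy (compare [BFH]) and is related in spirit to Zhikov's treatment of generalised Newtonian fluids [Zh].

**Proposition 8.** *Under (H3b),*
$$\lim_{\delta\to0}\limsup_{n\to\infty}\ \mathbb E\int_0^{T-\delta}1\wedge\Big(\frac1\delta\int_t^{t+\delta}\|u_n(s)-u_n(t)\|_V^2\,ds\Big)dt=0 .$$

*Proof.* It suffices to prove convergence to zero along any sequence with $n\to\infty$, $\delta\to0$ and $h\le\delta$. Along such a sequence choose $m\le n$ with $m\to\infty$ and $m\delta\to0$.

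Let $\tau$ be uniform on $[0,T-\delta]$ and independent of everything else, and adjoin it to $\mathcal F_0$. Write
$$\operatorname{av}\phi=\frac1\delta\int_\tau^{\tau+\delta}\phi\,ds,\qquad J=((\tau-\delta)_+,\tau+\delta].$$
Fubini's theorem gives the following principle. If $\phi_n\ge0$ and $\int_0^T\phi_n$ is $O_P(1)$, or $o_P(1)$, then so are $\phi_n(\tau)$ and $\delta^{-1}\int_J\phi_n$.

Sums over $k$ below run over $\tau<t_{k+1}\le\tau+\delta$, so they involve only the noise in $J$. With probability $1-O(\delta)$, all the corresponding $\xi_k^G$ vanish. By (H2),
$$\sum\|\xi_k^f\|=O_P(\delta),\qquad\sum\mathbb E_k\|\xi_k^M\|^2=O_P(\delta).\tag{11}$$

**Step 1: the unresolved noise is small.** For an orthonormal basis $(\epsilon_i)$ of $U$, let
$$\Theta_l(t,\rho,v)=\sum_iq_l(\rho,g\epsilon_i)+\int q_l(\rho,F)\,d\mu\le\Sigma .$$
For fixed $t$, this is continuous on $\mathcal K_R\times\mathcal B_A$. By (5) and (H3b), it decreases to $0$ as $l\to\infty$.

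Let $\gamma_n(s)$ be the same expression formed with $q_m(\rho_n(\lceil s\rceil),\cdot)$ and $c_n(s)$. Fix $l$. On $\{R_n\le R\}$, monotonicity in $m$, (5) and the equicontinuity of $\mathcal P_R$ give
$$\int_0^T\gamma_n\le o(1)+\int_0^T\sup_{\mathcal K_R\times\mathcal B_A}\Theta_l(t,\cdot)\,dt+\int_{\{\|u_n\|_V>A\}}\Sigma(t,\rho_n,u_n)\,dt .$$
The last term is uniformly small for large $A$, by (3). The middle term tends to $0$ as $l\to\infty$, by Dini's theorem and dominated convergence. Thus $\int_0^T\gamma_n=o_P(1)$, and
$$\sum\mathbb E_k\,q_m(\rho_n(t_{k+1}),\xi_k^M)\le\int_J\gamma_n=o_P(\delta).\tag{12}$$

**Step 2: the comparison process.** For $s\in[\tau,\tau+\delta]$, put
$$v(s)=u_n(\tau)+\sum_{t_{k+1}\le s}K_m(\rho_n(t_{k+1}))\,\xi_k,\qquad\theta=u_n-v .$$
By (4), (11) and Lenglart's inequality,
$$\sup_s\|v(s)-u_n(\tau)\|_V=O_P(\sqrt{m\delta})=o_P(1).\tag{13}$$

Write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm with indices $\rho_n(s),n$ at the current time. The jumps of $\theta$ are $\zeta_k=(K_n-K_m)\xi_k$. By (4), (11), (12) and Lenglart's inequality, $\sum|\zeta_k|^2=o_P(\delta)$.

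Let $\theta_k^-=\theta(t_{k+1}-)$, which is $\mathcal F_{t_k}$-measurable. Since $\theta(\tau)=0$, (7) gives
$$
|\theta(s)|^2+2\nu\int_\tau^s(u_n,\theta)_V=-2\int_\tau^sb+M(s),\tag{14}
$$
where
$$b=\int\rho_n(u_n\cdot\nabla v)\cdot\theta,\qquad M(s)=\sum_{t_{k+1}\le s}\big[2(\theta_k^-,\zeta_k)+|\zeta_k|^2\big].$$

Splitting the density at a level $A$ and interpolating, we get
$$\|\rho_n\theta\|_{L^3}\le\|\rho_01_{\{\rho_0>A\}}\|_{L^6}\|\theta\|_{L^6}+A^{3/4}\|\sqrt{\rho_n}\,\theta\|^{1/2}\|\theta\|_{L^6}^{1/2}.$$
So Hölder's inequality gives, for every $\eta>0$,
$$
|b|\le C\|v\|_V\|u_n\|_V\|\theta\|_V,\qquad |b|\le\|v\|_V\|u_n\|_V\big(\eta\|\theta\|_V+C_\eta|\theta|\big).\tag{15}
$$
By (13) and the first bound,
$$\Xi:=\operatorname{av}\big(2\nu|(u_n,\theta)_V|+2|b|\big)=O_P(1).$$

**Step 3: the relative energy is of order $\delta$.** Define $M^L$ as $M$, with each term $2(\theta_k^-,\zeta_k)$ multiplied by the indicator of $\{|\theta_k^-|^2\le L\delta\}$.

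For fixed $L$, the drift part of these terms is $O_P(\delta^{3/2})$ by (11). Their martingale part has predictable bracket $o_P(\delta^2)$ by (4) and (12). Hence $\sup|M^L|=o_P(\delta)$.

On the event $\{\Xi+\delta^{-1}\sup|M^L|\le L\}$, induction over the kicks in (14) shows that $|\theta|^2\le L\delta$ throughout and that $M=M^L$. Since $L$ is arbitrary,
$$\sup|\theta|^2=O_P(\delta),\qquad\sup|M|=o_P(\delta).$$
The second bound in (15) now gives $\operatorname{av}|b|=o_P(1)$. By (14) and (13),
$$\operatorname{av}\,(u_n,u_n-u_n(\tau))_V\le o_P(1).\tag{16}$$

**Step 4: averaging over $\tau$.** Put $S=\operatorname{av}\|u_n\|_V^2$ and $S'=\operatorname{av}\|u_n-u_n(\tau)\|_V^2$. By polarisation, (16) says
$$S+S'\le\|u_n(\tau)\|_V^2+o_P(1).$$
The function $\Phi(x)=x/(1+x)$ is bounded, increasing, concave and Lipschitz on $[0,\infty)$. Hence
$$\mathbb E\Phi(S+S')\le\mathbb E\Phi(\|u_n(\tau)\|_V^2)+o(1).$$
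By Jensen's inequality and the uniform distribution of $\tau$,
$$\mathbb E\Phi(S)\ge\mathbb E\operatorname{av}\Phi(\|u_n\|_V^2)\ge\mathbb E\Phi(\|u_n(\tau)\|_V^2)-\frac{\delta}{T-\delta}.$$
So $\mathbb E[\Phi(S+S')-\Phi(S)]\to0$. Since $S=O_P(1)$, it follows that $S'=o_P(1)$, which is the claim. ∎

## 6. Proof of Theorem 1

### 6.1 Tightness

By (7) and the definition of the kicks, for $j\le n$,
$$
(u_n(t),\varphi_j)_{\rho_n(t),n}=\langle w_0,\sqrt{\rho_0}\,\varphi_j\rangle+\int_0^tB_{\rho_n}(u_n,\varphi_j)\,ds+I_{\lfloor t\rfloor}\big(\langle\sqrt{\rho_n(\lceil\cdot\rceil)}\,\varphi_j,c_n\rangle\big).\tag{17}
$$
Here $\|B_{\rho_n}(u_n,\varphi_j)\|_{L^2(0,T)}\le C_jR_n$. By Proposition 7, the terms containing $B$, $f$ and $G$ have total variation $O_P(1)$.

The remaining term is $M_{\lfloor t\rfloor}$, where $M$ is a local martingale with continuous bracket and $\langle M\rangle_T=O_P(1)$. After stopping when the bracket reaches $A$,
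$$\mathbb E\int_0^{T-\delta}|M_{\lfloor t+\delta\rfloor}-M_{\lfloor t\rfloor}|^2dt\le A\delta\qquad(0<\delta<T).$$
So the right side of (17) is bounded in probability in $H^{1/4}(0,T)$. Also $\frac1n(u_n,\varphi_j)_V\to0$ in probability in $L^2(0,T)$. Therefore $\int\rho_nu_n\cdot\varphi_j$ is tight in $L^2(0,T)$.

Given $\varepsilon>0$, choose $R$ and compact sets $\mathcal A_j\subset L^2(0,T)$ such that, for every $n$, with probability at least $1-\varepsilon$,
$$R_n\le R\quad\text{and}\quad\int\rho_nu_n\cdot\varphi_j\in\mathcal A_j\ \text{ for all }j .$$
On this event $\rho_n\in\mathcal P_R$. Lemmas 4 and 5, with Arzelà–Ascoli for $\int_0^tu_n$, show that $(X_n)$ is tight in $\mathcal X$ under (H3a).

Under (H3b) we also need tightness of $u_n$ in $L^1(0,T;V_-)$. Put $u^\delta(t)=1_{\{t\le T-\delta\}}\,\delta^{-1}\int_t^{t+\delta}u$. For fixed $\delta$, the map $u\mapsto u^\delta$ is compact from $L^2(0,T;V)$ to $L^1(0,T;V_-)$. Proposition 8 and the bound in $L^2(0,T;V)$ give
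$$\lim_{\delta\to0}\limsup_nP\big(\|u_n-u_n^\delta\|_{L^1(0,T;V)}>\varepsilon\big)=0 .$$
These two facts give the required tightness.

### 6.2 The limit space

We use the compactness theorem for stable convergence [JM; HL, Ch. 3]. For a tight sequence $X_n$ in a Polish space $\mathcal X$, there are a subsequence and a probability $\bar P$ on $\Omega\times\mathcal X$, with first marginal $P$, such that
$$\mathbb E[\gamma\,\phi(X_n)]\to\bar{\mathbb E}[\gamma\,\phi(X)]\qquad(\gamma\in L^\infty(\Omega),\ \phi\in C_b(\mathcal X)).$$
Here $X=(\rho,u,R)$ is the second coordinate. In particular, $X_n$ converges in law jointly with any fixed Polish-valued random variable on $\Omega$.

Equip $\Omega\times\mathcal X$ with the usual augmentation of $\mathcal F_t\vee\sigma(\rho(s),\int_0^su:s\le t)$. Let $\gamma$ be bounded and $\mathcal F_t$-measurable. Let $\gamma'$ be a bounded function of the noise increments after $t$. Let $\phi$ be a bounded continuous function of finitely many of the variables $\rho(s)$ and $\int_0^su$ with $s\le t$. Then
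$$\mathbb E[\gamma'\gamma\,\phi(X_n)]=\mathbb E[\gamma']\,\mathbb E[\gamma\,\phi(X_n)],$$
and this identity passes to the limit. So future increments of the noise are independent of the enlarged past. By right-continuity of the noise, this survives augmentation.

A predictable version of $u$ is $\lim_{l\to\infty} l\int_{(t-1/l)_+}^tu$, set to zero where the limit does not exist in $V$.

### 6.3 Stochastic integrals

Let $\mathcal I$ be the Polish space of integrands
$$\mathcal I=L^1(0,T)\times L^2(0,T;U)\times L^2((0,T)\times Z_0)\times\mathcal J .$$
Here $\mathcal J$ consists of the functions on $(0,T)\times Z$ with $\iint1\wedge|\Psi^4|\,d\mu\,dt<\infty$, with the corresponding metric.

**Lemma 9.** *Let $\mathsf h:\mathcal X\to\mathcal I$ be continuous, with $\mathsf h(X)$ predictable. Let $\Psi_n$ be predictable, with $\operatorname{dist}(\Psi_n,\mathsf h(X_n))=o_P(1)$. Then $(X_n,I_{\lfloor\cdot\rfloor}(\Psi_n))$ converges in law to $(X,I(\mathsf h(X)))$ in $\mathcal X\times L^2(0,T)$.*

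*Proof.* By Lenglart's inequality, $\sup_t|I_t(\Psi)|$ is small in probability whenever $\Psi$ is small in probability in $\mathcal I$, uniformly over stochastic bases.

Define a continuous map $\mathsf A:\mathcal I\to\mathcal I$ in three steps.

1. Truncate $\Psi^4$ at a finite height and restrict it to a set $Z'$ of finite measure.
2. Project the last three components onto finite-dimensional subspaces of $U$, $L^2(Z_0)$ and $L^2(Z')$.
3. On each cell of a uniform time partition, replace every component by its average over the preceding cell. Use zero on the first cell.

The map $\mathsf A$ preserves predictability. The truncations are contractions of $\mathcal J$ converging pointwise to the identity, and each maps continuously into $L^2((0,T)\times Z')$. The other operations are contractions of the relevant $L^1$ and $L^2$ spaces converging strongly to the identity. So $\mathsf A$ can be chosen uniformly close to the identity on any given compact set.

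The sequence $(\Psi_n)$ is tight. Hence replacing $\Psi_n$ and $\mathsf h(X)$ by their images under $\mathsf A$ changes the integrals arbitrarily little in probability, uniformly in $n$ and $t$.

For fixed $\mathsf A$, we have a finite sum $I_t(\mathsf A\Psi)=\sum_i\alpha_i(\Psi)L_t^i$. The $\alpha_i$ are continuous on $\mathcal I$, and the $L^i$ are fixed càdlàg processes on $\Omega$. Almost surely $L^i_{\lfloor\cdot\rfloor}\to L^i$ in $L^2(0,T)$. Stable convergence therefore proves the claim for the approximated integrands, and the lemma follows. ∎

We also use an elementary consequence of dominated convergence. Suppose $c_k\to c$ in $\mathcal C$, and $y_k\to y$ in measure with $y_k$ bounded in $L^\infty(0,T;\mathbb L)$. Then
$$\langle y_k,c_k\rangle\to\langle y,c\rangle\quad\text{and}\quad[c_k]\to[c]\qquad\text{in }\mathcal I.\tag{18}$$

### 6.4 The equations

Property (i) defines a closed subset of $\mathcal X$ containing every $X_n$. So it holds for $X$.

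For (ii), apply Lemma 9 with $\mathsf h(x)=\langle\sqrt\rho\,\varphi_j,c(\cdot,\rho,u)\rangle$ and with the integrand in (17) as $\Psi_n$. Its hypotheses follow from Lemmas 3, 4 and 6, from (18), and from tightness.

Apart from $\frac1n(u_n,\varphi_j)_V$, which vanishes in the limit, the other terms of (17) are continuous maps $\mathcal X\to L^2(0,T)$ evaluated at $X_n$. Hence, almost surely, (ii) holds for every $\varphi_j$ and a.e. $t$, with $\sqrt\rho\,u$ in place of $w$.

### 6.5 The energy inequality

For $s\in(t_k,t_{k+1}]$, put $\hat w(s)=\hat w_k$ and $y_n(s)=\hat w_k+I_{s-}(c_n)-I_{t_k}(c_n)$. Itô's formula for the squared norm in $\mathbb L$ gives
$$Q_n(t):=\sum_{t_{k+1}\le t}\chi_k=I_{\lfloor t\rfloor}\big(2\langle y_n,c_n\rangle+[c_n]\big).$$
By Proposition 7, $\sup_s\|y_n(s)\|=O_P(1)$. We claim that $y_n-w_n\to0$ in $dt\otimes P$-measure.

For fixed $s$, we have $y_n(s)-\hat w(s)=o_P(1)$. This follows from (H2), (3) and Lenglart's inequality, since a given step contains a large jump with probability $O(h)$.

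Between kicks $E$ is nonincreasing, so $\|\hat w\|^2\le\|w_n\|^2+\frac1n\|u_n\|_V^2$ for a.e. $s$. Thus
$$\|w_n-\hat w\|^2\le2\langle w_n-\hat w,\sqrt{\rho_n}\,u_n\rangle+\tfrac1n\|u_n\|_V^2.\tag{19}$$
Work on $\{R_n\le R\}$. We have $\frac1n\|u_n\|_V\le\sqrt{R/n}$. Together with the first identity in (7) and the equicontinuity of $\mathcal P_R$, this shows that $\langle w_n-\hat w,\sqrt{\rho_n}\,\varphi_j\rangle\to0$ uniformly off the grid, for each $j$. Inserting (2) in (19) and integrating gives $\int_0^T\|w_n-\hat w\|^2\to0$ uniformly on this event. This proves the claim.

By (18) and Lemma 9, $(X_n,Q_n)$ converges in law to $(X,Q)$, where $Q=I(2\langle\sqrt\rho\,u,c\rangle+[c])$. The same is true with $Q_n'=Q_n-\frac1n\|u_n\|_V^2$ in place of $Q_n$. Indeed, the subtracted function is bounded by $R_n$ and has integral at most $R_n/(n\nu_*)$.

Consider the set of $(x,Q)\in\mathcal X\times L^2(0,T)$ for which
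$$t\mapsto\|\sqrt\rho\,u(t)\|^2+2\int_0^ta_\rho(u,u)-Q(t)$$
is nonincreasing and at most $\|w_0\|^2$ on a set of full measure. This set is closed: take a.e. convergent subsequences and use the lower semicontinuity in Lemma 5. By (7) and (8), it contains $(X_n,Q_n')$. So it contains $(X,Q)$ almost surely.

### 6.6 Extension to every time

Fix a typical sample point. On a set $\mathcal T$ of full measure, the conclusions of §§6.4–6.5 hold and $\|\sqrt\rho\,u\|^2\le R$.

For $t<T$, choose $s_i\in\mathcal T$ decreasing to $t$ such that $\sqrt\rho\,u(s_i)\rightharpoonup y$ in $\mathbb L$. For $t=T$, take $s_i\uparrow T$; almost surely the stochastic integrals do not jump at $T$. The identities (ii) for the $\varphi_j$ and the inequalities (iii) pass to the limit, with $y$ in place of $w(t)$.

Let $w(t)$ be the orthogonal projection of $y$ onto $H_{\rho(t)}$. This preserves both (ii) and (iii). The identities (ii) determine $w(t)$ uniquely in $H_{\rho(t)}$, so $w=\sqrt\rho\,u$ on $\mathcal T$.

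By (5), $w(t)=\lim_m\sqrt{\rho(t)}\,K_m(\rho(t))y$. Each term of this sequence is a continuous function of $\rho(t)$ and of the right sides of (ii) for $\varphi_1,\dots,\varphi_m$. Hence $w$ is progressively measurable. By the choice of the basis, (ii) extends to every $\varphi\in\mathcal V$.

Finally, $\sup_t\|w(t)\|^2\le R$ and $\int_0^Ta_\rho(u,u)\le R$. So (iv) follows from Proposition 7 and Fatou's lemma. ∎
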